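\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BY}{{\mathbb Y}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\by}{{\bf y}}

\begin{document}

\title{A short proof of the Fock space representation\\ of Poisson functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Last and Penrose expressed the second moment of a function of a Poisson
process in terms of its expected iterated differences. We give a short
proof of their identity, valid for all square integrable functions and for
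any $\sigma$-finite intensity measure on any measurable space. For a
bounded function of a finite process, the identity is the law of exponents
for three commuting bounded operators. Conditioning and truncation give the
general case. Neither the Mecke equation nor the density of exponential
functionals is needed. The explicit chaos expansion follows as a corollary.
\end{abstract}

\section{Introduction}\label{secintro}

The purpose of this note is to give a simpler proof of the Fock space
representation of Last and Penrose \cite{LP11}, in the full generality in
which they stated it. Throughout, $\eta$ is a Poisson process with
$\sigma$-finite intensity measure $\lambda$ on a measurable space
$(\BY,\YY)$. The space need not carry a topology, and $\lambda$ may have
atoms.

We first fix the notation. Let $\bN$ be the set of $\sigma$-finite measures
on $\BY$ with values in $\N_0\cup\{\infty\}$, with the $\sigma$-field
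generated by the counts $\mu\mapsto\mu(B)$, $B\in\YY$. Then $\eta$ is a
random element of $\bN$, defined on a probability space
$(\Omega,\mathcal F,\BP)$, and we write $\BP_\eta$ for its law. Let
$\delta_y$ be the unit mass at $y$. For measurable $f:\bN\to\R$ and
$\by=(y_1,\ldots,y_n)\in\BY^n$ put
\begin{align}\label{diff}
D_yf(\mu):=f(\mu+\delta_y)-f(\mu),\qquad
D^n_{\by}f:=D_{y_1}\cdots D_{y_n}f,
\end{align}
and, where the expectations exist,
\begin{align}\label{Tn}
T_0f:=\BE f(\eta),\qquad T_nf(\by):=\BE D^n_{\by}f(\eta).
\end{align}
Let $\bH_n$ consist of the symmetric elements of $L^2(\lambda^n)$, with
inner product $\langle\cdot,\cdot\rangle_n$ and norm $\|\cdot\|_n$. For
$n=0$ we take $\bH_0:=\R$, and an integral over $\BY^0$ is read as its
integrand. The following is Theorem 1.1 of \cite{LP11}.

\begin{theorem}\label{tfock}
Let $f,g\in L^2(\BP_\eta)$. For each $n\in\N$ the function $T_nf$ is
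defined $\lambda^n$-almost everywhere and belongs to $\bH_n$. Moreover,
\begin{align}\label{norm}
\BE f(\eta)^2=(\BE f(\eta))^2+\sum_{n=1}^\infty\frac{1}{n!}\|T_nf\|_n^2
\end{align}
and
\begin{align}\label{inner}
\BE f(\eta)g(\eta)=(\BE f(\eta))(\BE g(\eta))
+\sum_{n=1}^\infty\frac{1}{n!}\langle T_nf,T_ng\rangle_n.
\end{align}
\end{theorem}

The proof in \cite{LP11} is also the one given in the survey \cite{Last16};
see \cite[Theorem 18.6]{LP18} for a textbook account. It checks
\eqref{inner} for exponential functionals and shows that their span is
dense, using a functional monotone class theorem. It then introduces
factorial measures and uses the multivariate Mecke equation to obtain a
local $L^1$ estimate for $D^n$. This estimate serves to identify the limit
of a Cauchy sequence in the Fock space. For processes on the line the
result goes back to Y.~Ito \cite{Ito88}. Takahashi \cite{Tak10} constructs
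the isomorphism from the Fock space to the Poisson $L^2$ space without
combinatorial arguments; we know that note only from its abstract and
attempt no comparison with it.

Our proof, in Section \ref{secfock}, works with a pair of configurations.
Adding a point to both of them amounts to adding it to the first, adding it
to the second, and a correction, which is a mixed second difference. For
finite $\lambda$ we exponentiate this relation and obtain \eqref{norm} for
all bounded $f$ at once. Martingale convergence removes the restriction on
$\lambda$, and Fatou's lemma removes the restriction on $f$. The only
approximations are thus conditional expectations and truncations, for which
the convergence of $T_nf$ can be read off directly. Even the existence of
the expectations \eqref{Tn} follows from the bounded case, and this is why
the Mecke equation can be dispensed with.

The ingredients have a history. Covariance identities were obtained by
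interpolating between identical and independent copies by Houdr\'e,
P\'erez-Abreu and Surgailis \cite{HPS98}, and expansions in iterated
gradients appear in \cite{HP95,Led95}. Our mixed difference is a
two-variable form of the carr\'e du champ, and its exponential is the
Poisson counterpart of the contraction operator in Wick's product formula.
Applied to exponential functionals, our operator identity reduces to the
computation in \cite[Lemma 2.1]{LP11}. Formula \eqref{exp} below is the
usual compound Poisson exponential, a case of the variational formula of
Molchanov and Zuyev \cite{MZ00}. Conditioning on sets of finite measure is
a standard device. What we contribute is the observation that these tools
make up a complete proof of Theorem \ref{tfock}. None of the results just
cited is assumed.

In Section \ref{secchaos} we deduce the chaos expansion
\cite[Theorem 1.3]{LP11}. Let $\bF_0$ be the set of bounded measurable
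$h:\BY\to\R$ with $\lambda(\{h\ne0\})<\infty$. Write $\mu(h):=\int h\,d\mu$
and $h^{\otimes n}(\by):=h(y_1)\cdots h(y_n)$, with $h^{\otimes0}:=1$. For
$h\in\bF_0$ and $n\in\N_0$ define
\begin{align}\label{charlier}
q_{n,h}(\mu):=\frac{d^n}{dt^n}
\exp\big[\mu(\log(1+th))-t\lambda(h)\big]\Big|_{t=0}
\end{align}
if $\mu(\{h\neq0\})<\infty$, and $q_{n,h}(\mu):=0$ otherwise. These are the
classical Charlier functionals; see \cite{Ito88,KSSU98}.

\begin{theorem}\label{tchaos}
For each $n\in\N_0$ there is exactly one bounded linear map
$I_n:\bH_n\to L^2(\BP)$ with $I_n(h^{\otimes n})=q_{n,h}(\eta)$ for all
$h\in\bF_0$. These maps satisfy
\begin{align}\label{orth}
\BE I_m(u)I_n(v)=\I\{m=n\}\,n!\,\langle u,v\rangle_n,
\quad u\in\bH_m,\ v\in\bH_n.
\end{align}
Given $f\in L^2(\BP_\eta)$ and $g_n\in\bH_n$, $n\in\N_0$, the expansion
\begin{align}\label{chaos}
f(\eta)=\sum_{n=0}^\infty\frac{1}{n!}I_n(g_n)
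\end{align}
holds in $L^2(\BP)$ if and only if $g_n=T_nf$ in $\bH_n$ for every $n$.
\end{theorem}

If $\mu$ consists of the points $x_1,\ldots,x_N$ on $\{h\ne0\}$, then the
exponential in \eqref{charlier} equals $e^{-t\lambda(h)}\prod_i(1+th(x_i))$.
Leibniz's rule turns \eqref{charlier} into the pathwise formula for
$I_n(h^{\otimes n})$ in \cite[Section 3]{LP11}. So $I_n$ is the usual
multiple Wiener-It\^o integral \cite{Ito56}.

\section{Fock space representation}\label{secfock}

The {\em Fock space} $\bH$ is the Hilbert space of sequences
$u=(u_n)_{n\ge0}$ with $u_n\in\bH_n$ and
$\|u\|_\bH^2:=\sum_n\|u_n\|_n^2/n!<\infty$. With $Tf:=(T_nf)_{n\ge0}$,
equation \eqref{norm} reads $\BE f(\eta)^2=\|Tf\|_\bH^2$.

For $\by\in\BY^n$ put $\delta_\by:=\delta_{y_1}+\cdots+\delta_{y_n}$, an
empty sum being the zero measure. Expanding \eqref{diff} gives
\begin{align}\label{expand}
D^n_\by f(\mu)=\sum_{J\subset\{1,\ldots,n\}}(-1)^{n-|J|}
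f\Big(\mu+\sum_{j\in J}\delta_{y_j}\Big).
\end{align}
This is symmetric in $\by$. It is also jointly measurable in $(\mu,\by)$,
because addition in $\bN$ and the map $y\mapsto\delta_y$ are measurable.

We use two elementary facts about Poisson processes; see
\cite[Chapters 3 and 5]{LP18}. First, if $\lambda(\BY)<\infty$, then $\eta$
is distributed as a Poisson number of independent points, that is,
\begin{align}\label{sample}
\BE g(\eta)=e^{-\lambda(\BY)}\sum_{n=0}^\infty\frac{1}{n!}
\int g(\delta_\by)\,\lambda^n(d\by)
\end{align}
for measurable $g$ that is bounded or nonnegative. Second, the restrictions
$\eta_B$ and $\eta_{B^c}$ of $\eta$ to a set $B\in\YY$ and to its
complement are independent Poisson processes, whose intensity measures are
the corresponding restrictions of $\lambda$.

\begin{lemma}\label{lfinite}
If $\lambda(\BY)<\infty$, then \eqref{norm} holds for all bounded
measurable $f$.
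\end{lemma}

\noindent{\sc Proof:}
On the space of bounded measurable functions $F:\bN\times\bN\to\R$, with
the supremum norm, consider the bounded operators
\begin{align*}
L_1F(\mu,\nu)&:=\int[F(\mu+\delta_y,\nu)-F(\mu,\nu)]\,\lambda(dy),\\
L_2F(\mu,\nu)&:=\int[F(\mu,\nu+\delta_y)-F(\mu,\nu)]\,\lambda(dy),\\
LF(\mu,\nu)&:=\int[F(\mu+\delta_y,\nu+\delta_y)-F(\mu,\nu)]\,\lambda(dy).
\end{align*}
They commute, by Fubini's theorem. With $c:=\lambda(\BY)$ we have
$(L+c)^nF(\mu,\nu)=\int F(\mu+\delta_\by,\nu+\delta_\by)\,\lambda^n(d\by)$.
Hence $e^L=e^{-c}e^{L+c}$ and \eqref{sample} give
\begin{align}\label{exp}
e^LF(\mu,\nu)=\BE F(\mu+\eta,\nu+\eta).
\end{align}
In the same way $e^{L_1}F(\mu,\nu)=\BE F(\mu+\eta,\nu)$ and
$e^{L_2}F(\mu,\nu)=\BE F(\mu,\nu+\eta)$. So, if $\eta'$ is an independent
copy of $\eta$, then $e^{L_1}e^{L_2}F(0,0)=\BE F(\eta,\eta')$.

Now take $F(\mu,\nu):=f(\mu)f(\nu)$ and put $\Gamma:=L-L_1-L_2$. The four
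terms in the integrand of $\Gamma F(\mu,\nu)$ factorize as
$D_yf(\mu)D_yf(\nu)$. Iterating, with Fubini's theorem, we get
$$
\Gamma^nF(\mu,\nu)=\int D^n_\by f(\mu)\,D^n_\by f(\nu)\,\lambda^n(d\by),
$$
and therefore $\BE\,\Gamma^nF(\eta,\eta')=\|T_nf\|_n^2$. Since $L_1$, $L_2$
and $\Gamma$ commute and have sum $L$,
$$
\BE f(\eta)^2=e^LF(0,0)=e^{L_1}e^{L_2}e^\Gamma F(0,0)
=\sum_{n=0}^\infty\frac{1}{n!}\BE\,\Gamma^nF(\eta,\eta')
=\sum_{n=0}^\infty\frac{1}{n!}\|T_nf\|_n^2.
$$
The interchange of sum and expectation is allowed because the series for
$e^\Gamma F$ converges uniformly.\qed

\begin{lemma}\label{lbounded}
For any $\sigma$-finite $\lambda$, \eqref{norm} holds for all bounded
measurable $f$.
\end{lemma}

\noindent{\sc Proof:}
Let $B\in\YY$ have $\lambda(B)<\infty$, and put
$f_B(\mu):=\BE f(\mu+\eta_{B^c})$. The independence of $\eta_B$ and
$\eta_{B^c}$ gives $f_B(\eta_B)=\BE[f(\eta)\mid\eta_B]$ and, by
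\eqref{expand}, $\BE D^n_\by f_B(\eta_B)=T_nf(\by)$. Thus Lemma
\ref{lfinite}, applied to $f_B$ and $\eta_B$, says that
$$
\BE\big[\BE[f(\eta)\mid\eta_B]^2\big]
=\sum_{n=0}^\infty\frac{1}{n!}\int_{B^n}(T_nf)^2\,d\lambda^n.
$$
Let $B$ run through sets $B_k\uparrow\BY$ of finite measure. The right side
tends to $\|Tf\|_\bH^2$ by monotone convergence. The $\sigma$-fields
$\sigma(\eta_{B_k})$ increase and together generate $\sigma(\eta)$, since
$\eta(A)=\lim_k\eta_{B_k}(A)$ for $A\in\YY$. So the left side tends to
$\BE f(\eta)^2$ by martingale convergence.\qed

\vspace{0.3cm}
\noindent{\sc Proof of Theorem \ref{tfock}:}
Let $f\in L^2(\BP_\eta)$ and let $f^k:=\max(-k,\min(f,k))$ for $k\in\N$.
We first show by induction on $n$ that
\begin{align}\label{finite}
\BE|f(\eta+\delta_\by)|<\infty
\quad\text{for $\lambda^n$-a.e.\ $\by\in\BY^n$}.
\end{align}
The case $n=0$ is clear. For $n\ge1$, expand $T_n(|f^k|)(\by)$ by
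\eqref{expand}. For almost every $\by$, the induction hypothesis shows that
the terms with $J\ne\{1,\ldots,n\}$ stay bounded as $k\to\infty$. The
remaining term increases to $\BE|f(\eta+\delta_\by)|$. Hence
$T_n(|f^k|)(\by)\to\infty$ at almost every $\by$ where this expectation is
infinite. But $\|T_n(|f^k|)\|_n^2\le n!\,\BE f(\eta)^2$ by Lemma
\ref{lbounded}, so by Fatou's lemma such $\by$ form a null set. This proves
\eqref{finite}.

By \eqref{expand} and \eqref{finite}, $T_nf$ is defined almost everywhere,
is symmetric, and depends linearly on $f$. By dominated convergence,
$T_nf^k\to T_nf$ almost everywhere. Fatou's lemma and Lemma \ref{lbounded}
now yield
$$
\|Tf\|_\bH^2\le\liminf_{k\to\infty}\|Tf^k\|_\bH^2
=\liminf_{k\to\infty}\BE f^k(\eta)^2=\BE f(\eta)^2.
$$
Thus $T$ is a continuous linear map from $L^2(\BP_\eta)$ to $\bH$. It
preserves the norm of bounded functions, which are dense, so it preserves
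all norms. This is \eqref{norm}, and \eqref{inner} follows by
polarization.\qed

\section{Chaos expansion}\label{secchaos}

The proof of Theorem \ref{tfock} is complete. To derive Theorem
\ref{tchaos} from it, we only have to compute $T$ on the functionals
\eqref{charlier}.

\begin{lemma}\label{lcharlier}
Let $h\in\bF_0$ and $m,n\in\N_0$. Then $q_{n,h}\in L^2(\BP_\eta)$ and
$$
T_mq_{n,h}=\I\{m=n\}\,n!\,h^{\otimes n}.
$$
\end{lemma}

\noindent{\sc Proof:}
Put $B:=\{h\ne0\}$ and $q_n:=q_{n,h}$. For $\mu(B)<\infty$, denote the
exponential in \eqref{charlier} by $e_t(\mu)$. For $t$ in a small complex
disc about $0$, not depending on $\mu$, it is analytic in $t$ and bounded
by a constant times $2^{\mu(B)}$. Since $\BE 4^{\eta(B)}<\infty$, Cauchy's
estimates show that $q_n\in L^2(\BP_\eta)$ and that $\BE e_t(\eta)$ may be
differentiated under the expectation. By \eqref{sample}, applied to
$\eta_B$, we have $\BE e_t(\eta)=1$ for small real $t$. Hence
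$\BE q_n(\eta)=\I\{n=0\}$.

Next, $e_t(\mu+\delta_y)=(1+th(y))e_t(\mu)$. Therefore $D_yq_0=0$ and
$D_yq_n=nh(y)q_{n-1}$ for $n\ge1$; these relations hold trivially where
$\mu(B)=\infty$. So $D^m_\by q_n$ vanishes for $m>n$ and equals
$\frac{n!}{(n-m)!}h^{\otimes m}(\by)q_{n-m}$ for $m\le n$. Taking
expectations gives the assertion.\qed

\vspace{0.3cm}
\noindent{\sc Proof of Theorem \ref{tchaos}:}
Regard each $\bH_n$ as a subspace of $\bH$, and identify functions that
agree $\BP_\eta$-almost everywhere. By polarization, the span of the
$h^{\otimes n}$, $h\in\bF_0$, contains the symmetrization of
$\I_{B_1\times\cdots\times B_n}$ whenever the $B_i$ have finite measure. It
is therefore dense in $\bH_n$, and this gives the uniqueness of $I_n$.

The isometry $T$ has closed range, and by Lemma \ref{lcharlier} the range
contains every $h^{\otimes n}$. So $T$ maps $L^2(\BP_\eta)$ onto $\bH$.
Define
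$$
I_n(u):=n!\,(T^{-1}u)(\eta),\quad u\in\bH_n.
$$
Then $I_n(h^{\otimes n})=q_{n,h}(\eta)$ by Lemma \ref{lcharlier}, and
\eqref{orth} holds because $T^{-1}$ preserves inner products. Finally,
\eqref{chaos} states that $\sum_nT^{-1}g_n$ converges to $f$ in
$L^2(\BP_\eta)$. This is equivalent to the convergence of $\sum_ng_n$ to
$Tf$ in $\bH$, and hence to $g_n=T_nf$ for all $n$.\qed

\end{document}
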